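\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper]{geometry}
\usepackage{hyperref}

\swapnumbers
\theoremstyle{definition}
\newtheorem{remark}{Remark}[subsection]
\theoremstyle{plain}
\newtheorem{theorem}[remark]{Theorem}
\newtheorem{proposition}[remark]{Proposition}
\newtheorem{corollary}[remark]{Corollary}
\newtheorem{lemma}[remark]{Lemma}

\DeclareMathOperator{\Id}{id}
\newcommand{\todot}{\mathbin{\tilde\otimes}}
\newcommand{\hbeta}{\widehat{\beta}}
\newcommand{\tD}{\tilde\Delta}
\newcommand{\frakN}{\mathfrak{N}}
\newcommand{\Hba}{H\,{}_{\beta}{\otimes}_{\alpha}\,H}
\newcommand{\Hab}{H\,{}_{\alpha}{\otimes}_{\hbeta}\,H}

\title{A short construction of measured quantum groupoids\\ from dynamical quantum groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Timmermann showed that a proper dynamical quantum group with suitable integrals can be completed to a measured quantum groupoid in the sense of Lesieur. We give a shorter proof, starting from the axioms. Invariance of the extended integrals is read off from one linear identity between the comultiplication, the fundamental unitary and right-bounded vectors. The argument does without three of the five original assumptions, among them properness.
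\end{abstract}

\tableofcontents

\section*{Introduction}

The quantum dynamical Yang--Baxter equation led Etingof and Varchenko \cite{EV} to dynamical quantum groups. These are Hopf algebroids over a commutative base on which a group acts. A basic example is the dynamical $\mathrm{SU}_q(2)$, see \cite{KR}. In the theory of von Neumann algebras, the counterpart of a Hopf algebroid with integrals is a measured quantum groupoid \cite{Enock,Lesieur}.

Timmermann connected the two notions. His main result \cite[Theorem 2.7.6 and Corollary 2.7.7]{T} completes a dynamical quantum group $A$ to an adapted measured quantum groupoid. It assumes (A1) compatible positive integrals, (A2) a bounded GNS-representation of the base, (A3) an algebraic square root of the Radon--Nikodym cocycle, (A4) properness, and (A5) a monotone approximate unit in the base. The corresponding construction for quantum groups is due to Kustermans and Van Daele \cite{KVD} and was streamlined in \cite{VD23}. Kahng \cite{Kahng} treated weak multiplier Hopf algebras. We know of no other proof of Timmermann's theorem.

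In this article, we prove the theorem from (A1) and (A2) alone; see Theorem \ref{thm:invariance} and Corollary \ref{cor:mqg}. Under the original assumptions, we obtain the same objects as \cite{T}. We keep the frame of that construction, namely the GNS-space, the fundamental unitary $W$ and the left Hilbert algebra, and shorten the proof in three ways.

First, we do not approximate the weights. In \cite{T}, invariance is proved by means of increasing nets of bounded maps, and (A4) and (A5) are needed to build these nets. We use instead the identity
\[
\tD(x)(\xi\otimes\eta)=(1\otimes\pi'(\eta))\,W^*(\xi\otimes\Lambda(x)),
\]
where $\pi'(\eta)$ is right multiplication by a right-bounded vector $\eta$. It is linear in $x$, so it passes from $A$ to the completion by continuity. Taking norms and then the supremum over $\|\pi'(\eta)\|\le1$ gives invariance.

Second, we absorb the Radon--Nikodym cocycle into a unitary representation of the group. No square roots have to be carried through the calculations. Moreover, $\tD$ gets a left-right symmetric description, so that only one of the two integrals has to be treated.

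Third, we need only two algebraic statements, Lemma \ref{lem:galois} and Proposition \ref{prop:swap}. The dual algebra, the structure theory of the modular automorphism, analyticity of the elements of $A$ and the pentagon equation play no role in the proof of the main theorem.

Several ingredients are not new. The two algebraic statements adapt arguments of Van Daele \cite{VD98} and are weak forms of results in \cite[\S1]{T}. The unitary $W$, and its use for proving boundedness, come from \cite{KVD,T}. Our operators $\Phi$, $\Psi$ and the representation $\pi_2$ are suggested by formulas noted in \cite[\S2.3, \S2.5]{T}. For quantum groups, it is standard to prove invariance by combining the multiplicative unitary with left Hilbert algebra techniques \cite{KVD,VD23}, and the identity above is an operator-valued form of that idea. No result of \cite{T} is used. The main theorem relies only on textbook modular theory \cite{Tak} and the basic properties of relative tensor products.

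Section \ref{sec:algebra} contains the axioms and the algebra, and Section \ref{sec:analysis} the construction. In the supplementary \S\ref{sub:cstar}, we also recover the two Hopf $C^*$-bimodules of \cite{T}.

Algebras are complex and need not be unital, and $M(A)$ is the multiplier algebra of $A$. Inner products are linear in the second variable, $[X]$ is the closed linear span of $X$, and n.s.f.\ means normal, semi-finite and faithful.

\section{Dynamical quantum groups and their integrals}\label{sec:algebra}

We recall the setting of \cite[\S1]{T}, listing only those axioms that we use, and prove the two algebraic facts needed later.

\subsection{Multiplier Hopf $*$-algebroids over $(B,\Gamma)$}

Let $B$ be a commutative $*$-algebra with local units, on which a group $\Gamma$ with unit $e$ acts by $*$-automorphisms. A \emph{multiplier $(B,\Gamma)$-Hopf $*$-algebroid} carries the following structure.

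The total algebra is a $\Gamma\times\Gamma$-graded $*$-algebra $A=\bigoplus A_{\gamma,\gamma'}$ with local units in $A_{e,e}$. For $a\in A_{\gamma,\gamma'}$, put $\partial_a=\gamma$ and $\bar\partial_a=\gamma'$. Formulas involving degrees refer to homogeneous elements and are extended linearly. There are commuting $*$-homomorphisms $r,s\colon B\to M(A)$ whose images preserve the grading, contain local units for $A$, and satisfy
\begin{equation}\label{eq:commute}
a\,r(b)=r(\partial_a(b))\,a,\qquad a\,s(b)=s(\bar\partial_a(b))\,a .
\end{equation}

The $*$-algebra $A\todot A$ is the quotient of $\bigoplus A_{\gamma,\gamma'}\otimes A_{\gamma',\gamma''}$ by the relation $s(b)x\otimes y=x\otimes r(b)y$. It is graded by $(\gamma,\gamma'')$. Imposing the same relation on all of $A\otimes A$, we get a left $A\todot A$-module, which we call $P$.

The comultiplication is a non-degenerate, coassociative, grading-preserving $*$-homomorphism $\Delta\colon A\to M(A\todot A)$ with $\Delta(r(b)s(b')a)=(r(b)\otimes s(b'))\Delta(a)$. For $u\in A_{e,e}$, the products of $\Delta(a)$ with $u\otimes1$ or $1\otimes u$, in either order, lie in $A\todot A$. We write $\Delta(a)=\sum a_{(1)}\otimes a_{(2)}$ with the usual covering convention \cite{VDtools}. Thus, if a leg is multiplied by an element of $A$, we insert a local unit $u$ and obtain a finite sum of homogeneous terms with $\bar\partial_{a_{(1)}}=\partial_{a_{(2)}}$. Expressions without such a factor are multipliers.

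The antipode is an anti-automorphism $S$ of $A$ which exchanges $r(b)$ with $s(b)$ and maps $A_{\gamma,\gamma'}$ to $A_{\gamma'^{-1},\gamma^{-1}}$. The counit gives a linear map $\varepsilon\colon A\to B$, called $\epsilon^\sharp$ in \cite{T}, with $\varepsilon(r(b)a)=b\varepsilon(a)=\varepsilon(s(b)a)$ and
\begin{equation}\label{eq:hopf}
\sum r(\varepsilon(a_{(1)}))a_{(2)}=a=\sum s(\varepsilon(a_{(2)}))a_{(1)},\qquad
\sum a_{(1)}S(a_{(2)})=r(\varepsilon(a)).
\end{equation}

Applying $S^{-1}$ to the last equation gives $\sum a_{(2)}S^{-1}(a_{(1)})=s(\varepsilon(a))$. Hence all these properties persist if we exchange $(r,\partial)$ with $(s,\bar\partial)$, flip the legs of $\Delta$ and replace $S$ by $S^{-1}$. Every statement that we prove therefore has a \emph{mirror image}, which holds as well.

\begin{lemma}\label{lem:galois}
\begin{enumerate}
\item[i)] $c\otimes q=\sum\Delta(c_{(1)})(1\otimes S(c_{(2)})q)$ in $P$ for all $c,q\in A$.
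\item[ii)] Each of the sets $\Delta(A)(1\otimes A)$ and $\Delta(A)(A\otimes1)$ spans $P$.
\item[iii)] Let $\omega\colon A\to B$ be linear and surjective with $\omega(r(b)y)=b\omega(y)$. Then the elements $\sum s(\omega(a_{(2)}y))a_{(1)}$, where $a,y\in A$, span $A$.
\end{enumerate}
\end{lemma}
\begin{proof}
In i), the leg $c_{(2)}$ is covered because $S(c_{(2)})q=S(S^{-1}(q)c_{(2)})$. Multiply the right-hand side on the left by $u\otimes1$, where $u\in A_{e,e}$. By coassociativity and \eqref{eq:hopf}, the result is
\[
\sum uc_{(1)}\otimes c_{(2)}S(c_{(3)})q=\sum uc_{(1)}\otimes r(\varepsilon(c_{(2)}))q=\sum u\,s(\varepsilon(c_{(2)}))c_{(1)}\otimes q=uc\otimes q .
\]
Choosing a local unit for $u$ proves i). Assertion ii) follows from i) and its mirror image. For iii), apply the surjection $P\to A$, $x\otimes y\mapsto s(\omega(y))x$, to ii).
\end{proof}

\subsection{Integrals}

The algebroid is \emph{measured} if it is equipped with the following data.
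\begin{itemize}
\item A faithful positive functional $\mu$ on $B$, and multipliers $D_\gamma\in M(B)$ such that $\mu(\gamma(bD_\gamma))=\mu(b)$ for all $b\in B$ and $\gamma\in\Gamma$.
\item Surjections $\phi,\psi\colon A\to B$ which are $B$-bimodule maps with respect to $r$ and $s$, respectively, such that $\phi(a)=0$ if $\partial_a\ne e$, $\psi(a)=0$ if $\bar\partial_a\neq e$, and
\begin{equation}\label{eq:invariant}
\sum s(\phi(a_{(2)}))a_{(1)}=r(\phi(a)),\qquad \sum r(\psi(a_{(1)}))a_{(2)}=s(\psi(a)).
\end{equation}
\end{itemize}
One requires that $\nu:=\mu\circ\phi$ is faithful, positive and equal to $\mu\circ\psi$. Passing to the mirror image exchanges $\phi$ and $\psi$.

By positivity and the existence of local units, $\mu$ and $\nu$ are hermitian. Since $\mu$ is faithful, $\phi$ and $\psi$ are determined by $\mu(b\phi(a))=\nu(r(b)a)$ and $\mu(b\psi(a))=\nu(s(b)a)$. Hence they are hermitian and, like $\nu$, vanish in all degrees other than $(e,e)$. The condition on $D_\gamma$ gives
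\begin{equation}\label{eq:transpose}
\mu(\gamma^{-1}(b)\,b')=\mu(b\,\gamma(b'D_\gamma)).
\end{equation}
Applying that condition for $\gamma$ and then for $\gamma^{-1}$ shows that $D_\gamma\,\gamma^{-1}(D_{\gamma^{-1}})=1$, so $D_\gamma$ is invertible.

\begin{proposition}\label{prop:swap}
For each $a\in A$, there is an element $\vartheta(a)\in A$ such that $\nu(za)=\nu(\vartheta(a)z)$ for all $z\in A$.
\end{proposition}
\begin{proof}
For homogeneous $c,d\in A$, consider the following functional and its mirror image:
\begin{align*}
F_{c,d}(z)&=\sum\nu\big(d\,r(\psi(z_{(1)}c))\,z_{(2)}\big)=\sum\mu\big(\partial_d(\psi(z_{(1)}c))\,\phi(dz_{(2)})\big),\\
F'_{d,c}(z)&=\sum\nu\big(c\,s(\phi(z_{(2)}d))\,z_{(1)}\big)=\sum\mu\big(\bar\partial_c(\phi(z_{(2)}d))\,\psi(cz_{(1)})\big).
\end{align*}
Multiply Lemma \ref{lem:galois} i) by $\Delta(z)$ and apply the map $x\otimes y\mapsto r(\psi(x))y$. By \eqref{eq:invariant}, we get
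\[
\sum r(\psi(z_{(1)}c))z_{(2)}=\sum s(\psi(zc_{(1)}))S(c_{(2)}).
\]
With $\delta=\bar\partial_d^{-1}$, this equation and \eqref{eq:transpose} yield
\[
F_{c,d}(z)=\sum\mu\big(\delta^{-1}(\psi(zc_{(1)}))\,\psi(dS(c_{(2)}))\big)
=\sum\nu\big(zc_{(1)}\,s(\delta(\psi(dS(c_{(2)}))D_\delta))\big).
\]
Only terms with $\bar\partial_{c_{(1)}}=\delta^{-1}$ contribute. So by \eqref{eq:commute}, $F_{c,d}(z)=\nu(za_{c,d})$, where
\[
a_{c,d}=s(D_\delta)\sum s\big((\psi\circ S)(c_{(2)}S^{-1}(d))\big)c_{(1)} .
\]
The sums appearing here span $A$ by Lemma \ref{lem:galois} iii). Each lies in $\bigoplus_\gamma A_{\gamma,\delta^{-1}}$, where $s(D_\delta)$ acts bijectively. Hence the elements $a_{c,d}$ span $A$, and it suffices to treat $a=a_{c,d}$.

We may assume $\partial_d=\bar\partial_c=:\gamma$, since otherwise $F_{c,d}=0$. With $c'=s(D_\gamma^{-1})c^*$, equation \eqref{eq:transpose} gives
\[
\overline{F_{c,d}(z^*)}=\sum\mu\big(\gamma(\psi(c^*z_{(1)}))\,\phi(z_{(2)}d^*)\big)=F'_{d^*,c'}(z).
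\]
By the mirror image of the first step, there is an $a'\in A$ such that the right-hand side equals $\nu(za')$ for all $z$. Thus $\nu(za)=\overline{\nu(z^*a')}=\nu(a'^*z)$.
\end{proof}

\section{Construction of the measured quantum groupoid}\label{sec:analysis}

From now on, we assume:
\begin{itemize}
\item[\textbf{(A1)}] $A$ is a measured multiplier $(B,\Gamma)$-Hopf $*$-algebroid.
\end{itemize}
Let $K$ and $H$ be the completions of $B$ and $A$ for the inner products $\mu(b^*b')$ and $\nu(a^*a')$, with inclusions $\Lambda_\mu\colon B\to K$ and $\Lambda\colon A\to H$. The only other assumption is:
\begin{itemize}
\item[\textbf{(A2)}] Multiplication by each $b\in B$ extends to a bounded operator on $K$.
\end{itemize}
We represent the base, the total algebra and the comultiplication on Hilbert spaces, in this order, and then extend the integrals.

\subsection{The base}

We identify $B$ with its image in $\mathcal L(K)$. Since $\Lambda_\mu(B)$ is a commutative Hilbert algebra, $N:=B''$ acts standardly on $K$ and satisfies $N'=N$. It carries an n.s.f.\ trace $\tilde\mu$ with $\tilde\mu(b^*nb)=\langle\Lambda_\mu(b)|n\Lambda_\mu(b)\rangle$.

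The following standard fact will be used twice.
\begin{itemize}
\item[(PD)] Let $t$ be a closed, densely defined, linear or anti-linear operator that is injective and has dense range, with polar decomposition $t=v|t|$. If $x,y$ are bounded, $yt\subseteq tx$ and $y^*t\subseteq tx^*$, then $x$ commutes with $|t|$ and $yv=vx$.
\end{itemize}
Indeed, taking adjoints gives $xt^*\subseteq t^*y$, so $xt^*t\subseteq t^*tx$, and then $yv=vx$ on the range of $|t|$.

\begin{lemma}\label{lem:U}
There is a unitary representation $U$ of $\Gamma$ on $K$ with $U_\gamma bU_\gamma^*=\gamma(b)$ for all $b\in B$.
\end{lemma}
\begin{proof}
By \eqref{eq:transpose}, the bijections $b\mapsto\gamma^{-1}(b)$ and $b\mapsto\gamma(bD_\gamma)$ of $B\subseteq K$ are formally adjoint. So the first has a closure $t$ that is injective with dense range, and $\gamma^{-1}(b)t\subseteq tb$ for all $b\in B$. By (PD), $\gamma^{-1}$ is unitarily implemented. Therefore the action of $\Gamma$ extends to $N$. Take for $U$ its canonical implementation \cite[\S IX.1]{Tak}.
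\end{proof}

We fix any such $U$.

\subsection{Modules and relative tensor products}

Since $\nu((ar(b))^*a'r(b'))=\mu(b^*\phi(a^*a')b')$, assumption (A2) yields operators $\Lambda_\phi(a)\in\mathcal L(K,H)$ such that
\[
\Lambda_\phi(a)\Lambda_\mu(b)=\Lambda(ar(b)),\qquad \Lambda_\phi(a)^*\Lambda_\phi(a')=\phi(a^*a').
\]
Their mirror images are given by $\Lambda_\psi(a)\Lambda_\mu(b)=\Lambda(as(b))$. Put
\[
\Phi(a):=\Lambda_\phi(a)U_{\partial_a}^*,\qquad \Psi(a):=\Lambda_\psi(a)U_{\bar\partial_a}^* .
\]
By \eqref{eq:commute}, and because $\phi(a^*a')=0$ unless $\partial_a=\partial_{a'}$,
\begin{equation}\label{eq:Phi}
\Phi(a)b=\Phi(r(b)a),\qquad \Phi(a)^*\Phi(a')=\partial_{a'}(\phi(a^*a')).
\end{equation}
For a normal unital representation $\kappa$ of $N$ on $H$, let
\[
L_\kappa:=\{g\in\mathcal L(K,H):\kappa(n)g=gn\text{ for all }n\in N\}.
\]
Note that $L_\kappa^*L_\kappa\subseteq N'=N$.

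\begin{lemma}\label{lem:modules}
There are commuting, faithful, normal, unital representations $\alpha,\beta,\hbeta$ of $N$ on $H$ such that
\[
\alpha(b)\Lambda(a)=\Lambda(r(b)a),\qquad\beta(b)\Lambda(a)=\Lambda(s(b)a),\qquad\hbeta(b)\Lambda(a)=\Lambda(ar(b)).
\]
Moreover, $\Phi(A)\subseteq L_\alpha$, $\Psi(A)\subseteq L_\beta$ and $\Lambda_\phi(A)\subseteq L_{\hbeta}$.
\end{lemma}
\begin{proof}
Let $E$ be one of $\Phi(A)$, $\Psi(A)$, $\Lambda_\phi(A)$. Then $[EK]=H$, and $E^*E$ spans $B$. As $N$ is commutative, the map $g\zeta\mapsto gn\zeta$, where $g\in E$ and $\zeta\in K$, preserves inner products for every unitary $n\in N$. So this formula defines a representation $\kappa$ of $N$ with $E\subseteq L_\kappa$. It is normal and faithful because $\langle g\zeta|\kappa(n)g'\zeta'\rangle=\langle\zeta|g^*g'n\zeta'\rangle$. The stated formulas follow from \eqref{eq:Phi}, its mirror image, and $\Lambda_\phi(a)b=\Lambda_\phi(ar(b))$. They show that the representations commute.
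\end{proof}

We recall the relative tensor product $H\,{}_\kappa{\otimes}_{\kappa'}\,H$ over $(N,\tilde\mu)$; see \cite{Sauvageot} and \cite[\S IX.3]{Tak}. It is the separated completion of $L_\kappa\otimes K\otimes L_{\kappa'}$ for the form
\[
\langle g\otimes\zeta\otimes f|g'\otimes\zeta'\otimes f'\rangle=\langle\zeta|(g^*g')(f^*f')\zeta'\rangle .
\]
Elements $g\in L_\kappa$ and $f\in L_{\kappa'}$ define bounded operators $\lambda_g,\rho_f$ from $H$ into this space, with
\begin{equation}\label{eq:legs}
\lambda_gf\zeta=g\otimes\zeta\otimes f=\rho_fg\zeta,\qquad \lambda_g^*\lambda_{g'}=\kappa'(g^*g'),\qquad\rho_f^*\rho_{f'}=\kappa(f^*f').
\end{equation}
If $E\subseteq L_{\kappa'}$ and $[EK]=H$, the first equation shows that the ranges of the $\rho_f$ with $f\in E$ are total, and likewise for $\lambda$. For $x\in\kappa(N)'$ and $y\in\kappa'(N)'$, the operator $x\otimes y\colon g\otimes\zeta\otimes f\mapsto xg\otimes\zeta\otimes yf$ is bounded and depends normally on each of $x$ and $y$.

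A vector $\xi\in H$ is \emph{$\kappa$-bounded} if $\Lambda_\mu(b)\mapsto\kappa(b)\xi$ extends to an operator $R^\kappa_\xi\in L_\kappa$. The usual elementary tensor $\xi\otimes\eta$ is $\lambda_g\eta$ with $g=R^\kappa_\xi$, or $\rho_f\xi$ with $f=R^{\kappa'}_\eta$, whichever is defined.

\subsection{The fundamental unitary and boundedness}

By \eqref{eq:Phi} and \eqref{eq:legs}, there is a linear map with dense range
\[
j\colon P\to\Hba,\qquad j(x\otimes y)=\rho_{\Phi(y)}\Lambda(x).
\]
The same equations and \eqref{eq:commute} show that for all $c,d\in A$,
\begin{equation}\label{eq:j}
\rho_{\Phi(d)}^*\,j(xc\otimes y)=\Lambda\big(x\,s(\phi(d^*y))\,c\big)\qquad\text{if }\bar\partial_x=\partial_y .
\end{equation}

\begin{proposition}\label{prop:W}
\begin{enumerate}
\item[i)] There is a unitary $W\colon\Hba\to\Hab$ such that $W^*\rho_{\Lambda_\phi(a)}\Lambda(c)=j(\Delta(a)(c\otimes1))$ for all $a,c\in A$.
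\item[ii)] For every $z\in A$, the map $\Lambda(c)\mapsto\Lambda(zc)$ is bounded.
\end{enumerate}
\end{proposition}
\begin{proof}
i) By \eqref{eq:j} and \eqref{eq:invariant},
\begin{align*}
\langle j(\Delta(a)(c\otimes1))|j(\Delta(a')(c'\otimes1))\rangle
&=\sum\nu\big(c^*a_{(1)}^*a'_{(1)}\,s(\phi(a_{(2)}^*a'_{(2)}))\,c'\big)\\
&=\nu\big(c^*r(\phi(a^*a'))c'\big)
=\langle\rho_{\Lambda_\phi(a)}\Lambda(c)|\rho_{\Lambda_\phi(a')}\Lambda(c')\rangle .
\end{align*}
Here we used that $a_{(1)}^*a'_{(1)}$ commutes with $s(B)$ in all non-zero terms. So the formula defines an isometry $W^*$, which is surjective by Lemma \ref{lem:galois} ii).

ii) Again by \eqref{eq:j},
\begin{equation}\label{eq:slice}
\rho_{\Phi(d)}^*W^*\rho_{\Lambda_\phi(a)}\Lambda(c)=\Lambda(zc),\qquad\text{where } z=\sum a_{(1)}s(\phi(d^*a_{(2)})).
\end{equation}
The adjoints of these elements $z$ span $A$, by Lemma \ref{lem:galois} iii) with $\omega=\phi$.
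\end{proof}

From now on, we regard $A$ as a non-degenerate $*$-subalgebra of $\mathcal L(H)$ and put $M:=A''$. Then $\alpha(N)$ and $\beta(N)$ lie in $M$, and $\hbeta(N)$ lies in $M'$. The definitions give
\begin{equation}\label{eq:covariant}
a\Lambda_\phi(c)=\Lambda_\phi(ac),\qquad a\Phi(c)=\Phi(ac)U_{\partial_a},\qquad a\Psi(c)=\Psi(ac)U_{\bar\partial_a}.
\end{equation}

\begin{remark}\label{rem:compare}
Assumption (A3) of \cite{T} provides positive square roots $D_\gamma^{1/2}\in M(B)$ that form a cocycle. One can then take $U_\gamma\Lambda_\mu(b)=\Lambda_\mu(\gamma(bD_\gamma^{1/2}))$. For this choice, \eqref{eq:commute} gives
\[
\Phi(a)\Lambda_\mu(b)=\alpha(b)\Lambda\big(r(D^{1/2}_{\partial_a^{-1}})a\big),\qquad
\Psi(a)\Lambda_\mu(b)=\beta(b)\Lambda\big(s(D^{1/2}_{\bar\partial_a^{-1}})a\big).
\]
So $W$ is the unitary of \cite[\S2.3]{T}, and the comultiplication and weights below are those of \cite{T}.
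\end{remark}

\subsection{The Hopf-von Neumann bimodule}

Since $M\subseteq\hbeta(N)'$, we can define a normal unital $*$-homomorphism
\[
\tD\colon M\to\mathcal L(\Hba),\qquad\tD(x)=W^*(1\otimes x)W .
\]
We first describe it in a way that does not prefer left to right.

\begin{lemma}\label{lem:pi2}
There is a non-degenerate $*$-representation $\pi_2$ of $A\todot A$ on $\Hba$ with
\[
\pi_2(x\otimes y)(g\otimes\zeta\otimes f)=xgU_\gamma^*\otimes U_\gamma\zeta\otimes yfU_\gamma^*\qquad\text{if }\bar\partial_x=\gamma=\partial_y .
\]
For all $a\in A$, $X\in A\todot A$ and $u\in A_{e,e}$, we have $\tD(a)\pi_2(X)=\pi_2(\Delta(a)X)$ and
\begin{equation}\label{eq:cover}
\tD(a)(u\otimes1)=\pi_2(\Delta(a)(u\otimes1)),\qquad\tD(a)(1\otimes u)=\pi_2(\Delta(a)(1\otimes u)).
\end{equation}
\end{lemma}
\begin{proof}
By \eqref{eq:commute}, $xgU_\gamma^*\in L_\beta$ and $yfU_\gamma^*\in L_\alpha$. On the algebraic tensor product, the formula is multiplicative, and $\pi_2(x^*\otimes y^*)$ is formally adjoint to $\pi_2(x\otimes y)$: both relevant inner products equal $\langle\zeta'|g'^*xg\,U_\gamma^*\,f'^*yf\,\zeta\rangle$. Now $\pi_2(x^*x\otimes y^*y)$ is the bounded operator $x^*x\otimes y^*y$, so $\pi_2(x\otimes y)$ is bounded. The relation defining $A\todot A$ is respected because $gb\otimes\zeta\otimes f=g\otimes\zeta\otimes fb$.

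The defining formula can be rewritten as
\begin{equation}\label{eq:pi2}
\pi_2(x\otimes y)\rho_f=\rho_{yfU_\gamma^*}\,x .
\end{equation}
With \eqref{eq:covariant}, this gives $\pi_2(X)j(p)=j(Xp)$ for all $p\in P$, so $\pi_2$ is non-degenerate. Next,
\begin{equation}\label{eq:Deltaj}
\tD(a)j(p)=j(\Delta(a)p).
\end{equation}
Indeed, for $p=\Delta(a')(c\otimes1)$ both sides equal $W^*\rho_{\Lambda_\phi(aa')}\Lambda(c)$, and such $p$ span $P$. The remaining assertions follow by evaluating on $j(P)$.
\end{proof}

The relation $\tD(a)\pi_2(X)=\pi_2(\Delta(a)X)$ determines $\tD$, and the definition of $\pi_2$ is symmetric. Hence the mirror image of $\tD$ is $\tD$ followed by the flip.

\begin{theorem}\label{thm:hopf}
$(N,M,\alpha,\beta,\tD)$ is a Hopf-von Neumann bimodule \cite{Vallin}. That is, $\tD$ is injective, takes values in the fiber product $M\,{}_\beta{*}_\alpha\,M=(M'\otimes M')'$, and satisfies
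\[
\tD(\alpha(n))=\alpha(n)\otimes1,\qquad\tD(\beta(n))=1\otimes\beta(n),\qquad(\tD*\Id)\circ\tD=(\Id*\tD)\circ\tD .
\]
\end{theorem}
\begin{proof}
The map $x\mapsto1\otimes x$ is injective because $\alpha$ is faithful. The operators $\pi_2(X)$ commute with $M'\otimes M'$, and by Lemma \ref{lem:pi2}, so does $\tD(A)$. The first two equations follow from \eqref{eq:Deltaj}, applied to $r(b)a$ and $s(b)a$.

The maps $\tD*\Id$ and $\Id*\tD$ are characterized by their slices:
\[
\rho_f^*\,(\tD*\Id)(X)\,\rho_{f'}=\tD(\rho_f^*X\rho_{f'}),\qquad
\lambda_g^*\,(\Id*\tD)(X)\,\lambda_{g'}=\tD(\lambda_g^*X\lambda_{g'}).
\]
In the threefold relative tensor product, $\rho_f\lambda_g=\lambda_g\rho_f$, and the ranges of these operators are total for $f\in\Phi(A)$, $g\in\Psi(A)$. So coassociativity means that the normal maps
\[
\mathsf R=\rho_{\Phi(y)}^*\tD(\,\cdot\,)\rho_{\Phi(y')},\qquad \mathsf L=\lambda_{\Psi(x)}^*\tD(\,\cdot\,)\lambda_{\Psi(x')}
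\]
of $M$ commute for all $x,x',y,y'\in A$. By \eqref{eq:covariant}--\eqref{eq:pi2}, $\tD(a)\rho_{\Phi(y')}=\sum\rho_{\Phi(a_{(2)}y')}a_{(1)}$ for $a\in A$. This formula and its mirror image give
\[
\mathsf R(a)=\sum s(\omega(a_{(2)}))a_{(1)},\qquad \mathsf L(a)=\sum r(\omega'(a_{(1)}))a_{(2)},
\]
where $\omega(z)=\Phi(y)^*\Phi(zy')\in B$ and $\omega'(z)=\Psi(x)^*\Psi(zx')\in B$. By coassociativity of $\Delta$, both $\mathsf{LR}(a)$ and $\mathsf{RL}(a)$ equal $\sum r(\omega'(a_{(1)}))s(\omega(a_{(3)}))a_{(2)}$.
\end{proof}

\subsection{The invariant operator-valued weights}

By Proposition \ref{prop:swap}, $\langle\Lambda(z^*)|\Lambda(a)\rangle=\langle\Lambda(\vartheta(a)^*)|\Lambda(z)\rangle$. So the involution $\Lambda(z)\mapsto\Lambda(z^*)$ has a closure $t$, and by Proposition \ref{prop:W} ii), $\Lambda(A)$ is a left Hilbert algebra.

We recall what the general theory provides \cite[\S VI.1 and \S VII.2]{Tak}. A vector $\eta\in H$ is \emph{right-bounded} if $\Lambda(a)\mapsto a\eta$ extends to a bounded operator $\pi'(\eta)$, which then lies in $M'$. There is an n.s.f.\ weight $\tilde\nu$ on $M$ with modular operator $t^*t$. Its GNS-map, defined on $\frakN_{\tilde\nu}=\{x:\tilde\nu(x^*x)<\infty\}$, extends $\Lambda$ and is denoted by the same letter. Moreover:
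\begin{itemize}
\item[(H1)] $\tilde\nu(y)=\sup\{\langle\eta|y\eta\rangle:\|\pi'(\eta)\|\le1\}$ for $y\in M_+$, and $1$ is a strong limit of contractions of the form $\pi'(\eta)$.
\item[(H2)] Each $x\in\frakN_{\tilde\nu}$ is the strong limit of a bounded sequence $(a_k)$ in $A$ with $\Lambda(a_k)\to\Lambda(x)$; see \cite[Theorem VI.1.26]{Tak}.
\end{itemize}

\begin{proposition}\label{prop:T}
The modular group $\sigma^{\tilde\nu}$ fixes $\alpha(N)$ and $\beta(N)$ pointwise. There are unique n.s.f.\ operator-valued weights $T_L$ from $M$ to $\alpha(N)$ and $T_R$ from $M$ to $\beta(N)$ such that $\tilde\phi:=\alpha^{-1}\circ T_L$ and $\tilde\psi:=\beta^{-1}\circ T_R$ satisfy $\tilde\mu\circ\tilde\phi=\tilde\nu=\tilde\mu\circ\tilde\psi$.
\end{proposition}
\begin{proof}
The relation $(r(b)a)^*=a^*r(b^*)$ gives $\hbeta(b)^*t\subseteq t\alpha(b)$ for all $b\in B$. By (PD), $\alpha(N)$ commutes with $|t|$, and so does its mirror image $\beta(N)$. Thus $\sigma^{\tilde\nu}$ restricts on both algebras to the modular group of $\tilde\mu$, which is trivial. By Haagerup's theorem \cite[Theorem IX.4.18]{Tak}, this is the condition for $T_L$ and $T_R$ to exist, and they are unique.
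\end{proof}

The same application of (PD) gives $\hbeta(n)=J\alpha(n)^*J$, where $J$ is the modular conjugation. As $\alpha(n)$ is fixed by $\sigma^{\tilde\nu}$, it follows that
\begin{equation}\label{eq:right}
\Lambda(x\alpha(n))=\hbeta(n)\Lambda(x)\qquad\text{for }x\in\frakN_{\tilde\nu},\ n\in N .
\end{equation}
Values of $\tilde\phi$ can be computed as follows. For $y\in M_+$ and $n\in N_+$,
\begin{equation}\label{eq:test}
\tilde\phi(y)=n\quad\Longleftrightarrow\quad\tilde\nu(\alpha(b)^*y\alpha(b))=\langle\Lambda_\mu(b)|n\Lambda_\mu(b)\rangle\ \text{ for all }b\in B .
\end{equation}
Indeed, $\tilde\phi(y)$ defines a lower semi-continuous quadratic form $K\to[0,\infty]$ whose value at $\Lambda_\mu(b)$ is $\tilde\nu(\alpha(b)^*y\alpha(b))$. If such a form is bounded on a dense subspace, it is bounded and hence continuous. In particular, $\tilde\phi(a^*a)=\phi(a^*a)$ for $a\in A$. So $\tilde\phi$ extends $\phi$, and likewise $\tilde\psi$ extends $\psi$.

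Let $\frakN_{T_L}$ be the set of $x\in M$ for which $T_L(x^*x)$ is bounded. For such $x$, equations \eqref{eq:right} and \eqref{eq:test} show that $\Lambda_\phi(x)\Lambda_\mu(b):=\Lambda(x\alpha(b))$ defines an operator $\Lambda_\phi(x)\in L_{\hbeta}$ with $\Lambda_\phi(x)^*\Lambda_\phi(x)=\tilde\phi(x^*x)$. This extends the earlier notation. By \eqref{eq:legs},
\begin{equation}\label{eq:w}
w_x:=W^*\rho_{\Lambda_\phi(x)}\qquad\text{satisfies}\qquad w_x^*w_x=T_L(x^*x).
\end{equation}
The next result is the identity announced in the introduction.

\begin{proposition}\label{prop:key}
Let $x\in\frakN_{T_L}$, $g\in L_\beta$, $b\in B$, and let $\eta\in H$ be right-bounded. Then
\[
\tD(x)\,\lambda_g\,\alpha(b)\eta=(1\otimes\pi'(\eta))\,w_x\,g\Lambda_\mu(b).
\]
\end{proposition}
\begin{proof}
Assume first that $\eta$ is also $\alpha$-bounded, and let $f=R^\alpha_\eta$. Then $\lambda_g\alpha(b)\eta=\rho_fg\Lambda_\mu(b)$, so it suffices to show that
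\begin{equation}\label{eq:key}
\tD(x)\rho_f=(1\otimes\pi'(\eta))w_x .
\end{equation}

Let $x=a\in A$. For $y\in A$, we have $yf=\pi'(\eta)\Lambda_\phi(y)$, as one sees on $\Lambda_\mu(B)$, and hence $yfU_{\partial_y}^*=\pi'(\eta)\Phi(y)$. So \eqref{eq:cover} and \eqref{eq:pi2} give, for all $c\in A$,
\[
\tD(a)\rho_f\Lambda(c)=\sum\rho_{\pi'(\eta)\Phi(a_{(2)})}\Lambda(a_{(1)}c)=(1\otimes\pi'(\eta))w_a\Lambda(c).
\]

For general $x$, we test \eqref{eq:key} on the total set of vectors $\xi=f'\Lambda_\mu(b')$, where $f'\in L_\alpha$ and $b'\in B$. By \eqref{eq:legs}, it becomes
\[
\tD(x)\rho_f\xi=(1\otimes\pi'(\eta))\,W^*\lambda_{f'}\,\Lambda(x\alpha(b')).
\]
This holds for $x\in A$, and therefore for $x\in\frakN_{\tilde\nu}$ by (H2) and \eqref{eq:right}. If $x\in\frakN_{T_L}$, choose $u\in B$ with $ub'=b'$. Then $x\alpha(u)\in\frakN_{\tilde\nu}$, and neither side changes when $x$ is replaced by $x\alpha(u)$. This proves \eqref{eq:key}.

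Finally, let $\eta$ be any right-bounded vector. The equation $a\alpha(n)\eta=\pi'(\eta)\hbeta(n)\Lambda(a)$ holds for $n\in B$, hence for $n\in N$. So $\alpha(n)\eta$ is right-bounded and $\pi'(\alpha(n)\eta)=\pi'(\eta)\hbeta(n)$. Let $h$ be the density of $\langle\eta|\alpha(\,\cdot\,)\eta\rangle$ with respect to $\tilde\mu$, and let $p_k=1_{[0,k]}(h)$. The assertion holds for the $\alpha$-bounded vectors $\alpha(p_k)\eta$. Since $p_k\to1$ strongly, it holds for $\eta$.
\end{proof}

\begin{theorem}\label{thm:invariance}
Assume {\rm(A1)} and {\rm(A2)}. Then $T_L$ is left-invariant and $T_R$ is right-invariant:
\begin{align*}
\tilde\phi\big(\lambda_g^*\tD(x^*x)\lambda_g\big)&=g^*T_L(x^*x)g&&\text{for all }x\in\frakN_{T_L},\ g\in L_\beta,\\
\tilde\psi\big(\rho_f^*\tD(x^*x)\rho_f\big)&=f^*T_R(x^*x)f&&\text{for all }x\in\frakN_{T_R},\ f\in L_\alpha .
\end{align*}
In particular, this holds for $g=R^\beta_\xi$ and $f=R^\alpha_\eta$, where $\xi$ is $\beta$-bounded and $\eta$ is $\alpha$-bounded.
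\end{theorem}
\begin{proof}
The operator $y=\lambda_g^*\tD(x^*x)\lambda_g$ lies in $M_+$ by Theorem \ref{thm:hopf}. Let $b\in B$, and let $\eta$ run through the right-bounded vectors with $\|\pi'(\eta)\|\le1$. By (H1), Proposition \ref{prop:key} and \eqref{eq:w},
\begin{align*}
\tilde\nu(\alpha(b)^*y\alpha(b))&=\sup_\eta\|\tD(x)\lambda_g\alpha(b)\eta\|^2
=\sup_\eta\|(1\otimes\pi'(\eta))w_xg\Lambda_\mu(b)\|^2\\
&=\|w_xg\Lambda_\mu(b)\|^2=\langle\Lambda_\mu(b)|g^*T_L(x^*x)g\Lambda_\mu(b)\rangle .
\end{align*}
Now \eqref{eq:test} gives the first equation. The second is its mirror image.
\end{proof}

An \emph{adapted measured quantum groupoid} \cite{Lesieur} is a Hopf-von Neumann bimodule with a left-invariant and a right-invariant n.s.f.\ operator-valued weight $T_L$, $T_R$ and an n.s.f.\ weight $\tilde\mu$ on the base such that
\[
\sigma^{T_L}_\tau\circ\beta=\beta\circ\sigma^{\tilde\mu}_{-\tau},\qquad\sigma^{T_R}_\tau\circ\alpha=\alpha\circ\sigma^{\tilde\mu}_\tau\qquad\text{for all }\tau\in\mathbb R .
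\]

\begin{corollary}\label{cor:mqg}
Assume {\rm(A1)} and {\rm(A2)}. Then $(N,\tilde\mu,M,\alpha,\beta,\tD,T_L,T_R,\tilde\nu)$ is an adapted measured quantum groupoid.
\end{corollary}
\begin{proof}
By Theorems \ref{thm:hopf} and \ref{thm:invariance}, only the last two equations remain. The groups $\sigma^{T_L}$ and $\sigma^{T_R}$ are the restrictions of $\sigma^{\tilde\nu}$ to $M\cap\alpha(N)'$ and $M\cap\beta(N)'$. By Proposition \ref{prop:T}, they fix $\beta(N)$ and $\alpha(N)$, respectively, and $\sigma^{\tilde\mu}$ is trivial.
\end{proof}

\subsection{Supplement: the Hopf $C^*$-bimodules}\label{sub:cstar}

The proof of the main theorem is complete. We add a derivation of the two Hopf $C^*$-bimodules of \cite[\S2.6]{T}, following the route taken there. As in that reference, we assume (A3) and choose $U$ as in Remark \ref{rem:compare}.

The spaces $[\Psi(A)]$, $[\Phi(A)]$ and $[\Lambda_\phi(A)]$ are full Hilbert $[B]$-modules with total ranges, and $\beta(B)$, $\alpha(B)$, $\hbeta(B)$ act non-degenerately on each of them. So we are in the setting of \cite{Tpmu}, with $C^*$-base $(K,[B],[B])$. Write $[\rho_\Phi\Lambda_\phi]$ for the closed span of all $\rho_{\Phi(a)}\Lambda_\phi(c)$, and so on. The unitary $W$ is called \emph{$C^*$-pseudo-multiplicative} if it satisfies the pentagon equation and
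\begin{equation}\label{eq:four}
\begin{aligned}
W^*[\rho_{\Lambda_\phi}\Lambda_\phi]&=[\rho_\Phi\Lambda_\phi],&\qquad W^*[\rho_{\Lambda_\phi}\Psi]&=[\lambda_\Psi\Lambda_\phi],\\
W^*[\lambda_\Phi\Phi]&=[\rho_\Phi\Phi],& W^*[\lambda_\Phi\Psi]&=[\lambda_\Psi\Psi].
\end{aligned}
\end{equation}
It is \emph{regular} if moreover $[\lambda_\Phi^*W\rho_\Phi]=[\Phi\Phi^*]$. In that case, by \cite{Tpmu}, the \emph{legs} $[\rho_{\Lambda_\phi}^*W\rho_\Phi]$ and $[\lambda_\Phi^*W\lambda_\Psi]$ are Hopf $C^*$-bimodules with comultiplications $x\mapsto W^*(1\otimes x)W$ and $y\mapsto W(y\otimes1)W^*$.

\begin{theorem}
$W$ is a regular $C^*$-pseudo-multiplicative unitary. Its legs are $[A]$ and the closed span of the convolution operators $\Lambda(a)\mapsto\sum\Lambda\big(a_{(2)}r(\psi(da_{(1)}))\big)$, where $d\in A$.
\end{theorem}
\begin{proof}
\emph{Pentagon equation.} In Proposition \ref{prop:key}, take $x\in\frakN_{T_L}\cap\frakN_{\tilde\nu}$ and $g=R^\beta_\xi$, let $b$ tend strongly to $1$, and apply $\lambda_{g'}^*$ with $g'\in L_\beta$. We get $\lambda_{g'}^*\tD(x)\lambda_g\eta=\pi'(\eta)\lambda_{g'}^*w_x\xi$ for all right-bounded $\eta$, that is,
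\[
\Lambda(\lambda_{g'}^*\tD(x)\lambda_g)=\lambda_{g'}^*W^*(\xi\otimes\Lambda(x)).
\]
This formula defines the fundamental unitary of the measured quantum groupoid, and that unitary satisfies the pentagon equation \cite[Theorem 3.51]{Lesieur}.

\emph{The relations \eqref{eq:four}.} The definition of $W$, \eqref{eq:legs} and \eqref{eq:covariant} give
\begin{align*}
W^*\rho_{\Lambda_\phi(a)}\Lambda_\phi(c)&=\sum\rho_{\Phi(a_{(2)})}\Lambda_\phi(a_{(1)}c),\\
W^*\rho_{\Lambda_\phi(a)}\Psi(c)&=\sum\lambda_{\Psi(a_{(1)}c)}\Lambda_\phi(a_{(2)}),\\
W^*\lambda_{\Phi(c)}\Phi(a)&=\sum\rho_{\Phi(a_{(2)})}\Phi(a_{(1)}c).
\end{align*}
By Remark \ref{rem:compare}, there is a degree-preserving bijection $c\mapsto\tilde c$ of $A$ such that $\Phi(c)\Lambda_\mu(u)=\Psi(\tilde c)\Lambda_\mu(u)$ for all sufficiently large local units $u\in B$. Evaluating the second formula for $\tilde c$ at $\Lambda_\mu(u)$ yields
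\begin{equation}\label{eq:conv}
W^*\lambda_{\Phi(c)}\Lambda(a)=\sum\lambda_{\Psi(a_{(1)}\tilde c)}\Lambda(a_{(2)}).
\end{equation}
Substituting $as(b)$ for $a$, we may replace $\Lambda$ in \eqref{eq:conv} by $\Lambda_\psi$, and then by $\Psi$. All four relations now follow from Lemma \ref{lem:galois} ii).

\emph{Regularity.} By the mirror image of Lemma \ref{lem:galois} i),
\[
W\rho_{\Phi(y)}\Lambda(x)=\sum\rho_{\Lambda_\phi(y_{(2)})}\Lambda(S^{-1}(y_{(1)})x).
\]
Since $\lambda_g^*\rho_f=fg^*$, equation \eqref{eq:covariant} gives
\[
\lambda_{\Phi(c)}^*W\rho_{\Phi(y)}=\sum\Phi(y_{(2)})\,\Phi\big(S^{-1}(y_{(1)}S(c^*))^*\big)^* .
\]
By Lemma \ref{lem:galois} ii), these operators have the same span as $\Phi(A)\Phi(A)^*$.

\emph{The legs.} Both legs are self-adjoint, so we may compute them from $W^*$. The first is $[A]$ by \eqref{eq:slice}. For the second, let $\gamma=\bar\partial_c$. Then \eqref{eq:conv} gives
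\[
\lambda_{\Psi(x)}^*W^*\lambda_{\Phi(c)}\Lambda(a)=\sum\Lambda\big(a_{(2)}\,r(\gamma(\psi(x^*a_{(1)}\tilde c)))\big).
\]
Put $d=\vartheta(\tilde c\,s(D_\gamma^{-1}))$. By \eqref{eq:transpose}, for all $z\in A$ and $b\in B$,
\[
\mu\big(b\,\gamma(\psi(z\tilde c))\big)=\nu\big(z\,s(b)\,\tilde c\,s(D_\gamma^{-1})\big)=\mu(b\,\psi(dz)).
\]
So the operator above is the convolution operator for $dx^*$. Conjugating the equation in Proposition \ref{prop:swap} gives $\vartheta(\vartheta(a)^*)=a^*$. Hence $\vartheta$ is surjective, and the elements $dx^*$ span $A$.
\end{proof}

\end{document}
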